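\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition of the half-plane criterion}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\HP}{\mathcal{HP}}
\newcommand{\pc}{\mathrm{p_c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pp}[2][p]{\mathbf P_{\!#1}\left[#2\right]}
\newcommand{\Ep}[1]{\mathbf E_{p}\left[#1\right]}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\ins}{\text{ in }}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

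\title{A Peierls argument for the locality of percolation\\
on abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Martineau and Tassion that
  $\pc$ is continuous, for the Benjamini--Schramm topology, on the set
  of abelian Cayley graphs with $\pc<1$. The proof is a Peierls
  argument with a single sprinkling. It uses no exploration process,
  no dynamic renormalization and no induction on scales.
\end{abstract}

\section{Introduction}

The systematic study of percolation on transitive graphs goes back to
Benjamini and Schramm~\cite{bs}. One of its guiding problems has been
Schramm's locality conjecture, which predicts that a large ball of
such a graph almost determines its critical probability. Martineau and
Tassion~\cite{mt} proved this for Cayley graphs of abelian groups, and
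Easo and Hutchcroft~\cite{eh} later proved it in general.

This note gives a new proof of the abelian case. Two things make it
short.
\begin{itemize}
\item We never construct an infinite cluster. Instead, we bound the
  probability that a cluster is finite by a sum over contours in a
  coarse-grained plane. To each contour we attach a deterministic set
  of vertices, its \emph{target}. A finite cluster with this contour
  avoids the target, although it comes close to it in many places. One
  sprinkling shows that this is exponentially unlikely.
\item Since there is no exploration to steer, little geometric
  information is needed. It is enough to know that, in suitable linear
  coordinates, a large set is likely to be connected to each nearby
  half-plane.
\end{itemize}

\subsection{Schramm's conjecture}

\paragraph{Local convergence}
All graphs are connected and locally finite. In particular, Cayley
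graphs are taken with respect to finite generating sets. A sequence of
transitive graphs $\cG_n$ \emph{converges} to a transitive graph $\cG$
if, for every $L$, the balls of radius $L$ of $\cG_n$ and $\cG$ are
isomorphic as rooted graphs for all large $n$.

\paragraph{Locality}
Let $\pc(\cG)$ be the critical parameter of Bernoulli bond percolation
on $\cG$, equal to $1$ if $\cG$ is finite. The conjecture, recorded
in~\cite{bnp}, is that $\pc(\cG_n)\to\pc(\cG)$ whenever $\cG_n\to\cG$
and the numbers $\pc(\cG_n)$ stay away from~$1$. Some condition of
this kind is necessary, since the cylinders $\Z\times\Z/n\Z$ have
$\pc=1$ and converge to $\Z^2$.

\subsection{Earlier proofs}

The first result of this type is the slab theorem of Grimmett and
Marstrand~\cite{gm}. It is proved by dynamic renormalization: a
cluster is explored block by block, with repeated sprinkling, and is
steered by means of the reflections of $\Z^d$. Martineau and
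Tassion~\cite{mt} carry out such an exploration without reflections.
They pass to marked groups, construct a parallelogram whose boundary
splits into eight pieces that are all likely to be reached, and make
this construction uniform by a compactness argument.

Three later proofs cover more graphs. Contreras, Martineau and
Tassion~\cite{cmt} treat polynomial growth, using supercritical
sharpness and a finitary structure theorem. Easo and
Hutchcroft~\cite{eh} treat all transitive graphs by a multi-scale
analysis. The simplest proof known to us is that of
M\"onch~\cite{monch}, which covers all transitive graphs and also
long-range models. It adapts the exploration by which Diskin, Easo,
Radhakrishnan, Sudakov and Tassion~\cite{derst} proved supercritical
sharpness. That exploration repeatedly searches for an open seed in
one sprinkling and glues its cluster with a second; a third sprinkling
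then gives a bound on finite clusters. M\"onch iterates this bound
over infinitely many scales.

Our proof is specific to abelian groups. From the method
of~\cite{derst,monch} it keeps only the third sprinkling, and needs
neither the exploration nor the iteration.

\subsection{Main result}

\begin{thm}[Martineau--Tassion]\label{thm:main}
  Let $\cG$ and $\cG_1,\cG_2,\dots$ be Cayley graphs of abelian
  groups. If $\cG_n\to\cG$ and $\pc(\cG_n)<1$ for every $n$, then
  \[
    \pc(\cG_n)\xrightarrow[n\to\infty]{}\pc(\cG).
  \]
\end{thm}

We rely only on the four classical facts listed in
section~\ref{sec:tools}. Several ideas are borrowed, and are reproved
in the form we need. The two conditionings in
Lemma~\ref{lem:sprinkling} are those of \cite[Section~2]{derst}, which
builds on Hutchcroft \cite[Proposition~2.1]{hutch}; there the target
is infinity. Identity~\eqref{eq:gm} underlies the sprinkling lemma
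of~\cite{gm}. From~\cite{mt} we take the use of uniqueness to let an
arbitrary large set serve as a seed (Lemma~\ref{lem:unique}), and the
idea of balancing a box by optimizing over its direction
(Lemma~\ref{lem:rectangle}). What is new, as far as we know, is to
apply the sprinkling inequality to targets indexed by contours and to
sum over them.

\subsection{A question}

The proof uses three features of abelian groups: uniqueness of the
infinite cluster, a homomorphism onto $\Z^2$, and the automorphism
$x\mapsto-x$. Nilpotent groups with $\pc<1$ have the first two.

\begin{question}
  Is there an equally direct proof of Lemma~\ref{lem:criterion} for
  nilpotent groups?
\end{question}

\subsection{Organization of the paper}

In section~\ref{sec:reduction} we define a criterion for percolation
and deduce Theorem~\ref{thm:main} from two lemmas about it. These are
proved in sections~\ref{sec:criterion} and~\ref{sec:peierls}, which
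can be read in either order. The new argument is in
section~\ref{sec:peierls}.

\section{The half-plane criterion and locality}
\label{sec:reduction}

\subsection{Notation and percolation toolbox}
\label{sec:tools}

In a Cayley graph, $B(R)$ is the ball of radius $R$ around $0$, and
$\partial B(R)$ is the set of vertices at distance exactly $R$
from~$0$. We write $\mathbf P_{\!p}$ for bond percolation of
parameter~$p$. Given sets of vertices $A$, $T$ and $W$, the event
``$A\lr T\ins W$'' means that some open path from $A$ to $T$ has all
its vertices in $W$. Paths of length zero are allowed, and $W$ is
omitted if it is the whole graph. Let $C(A)$ be the set of vertices
connected to~$A$.

The plane carries its Euclidean norm $|\cdot|$ and scalar product, and
$u^\perp$ is the vector $u$ rotated by a right angle. If $\phi$ maps
the vertices to $\R^2$, then $\{|\phi|\le K\}$ stands for the set of
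vertices $x$ with $|\phi(x)|\le K$, and likewise for other conditions.

We use the following facts.
\begin{description}
\item[Harris' inequality] \cite[Section~2.2]{grim}. If $\mathcal A$
  and $\mathcal B$ are increasing events, then
  $\Pp{\mathcal A^c}\Pp{\mathcal B^c}\le1-\Pp{\mathcal A\cup\mathcal B}$.
\item[Uniqueness] \cite{bk}, \cite[Chapter~7]{lp}. On an abelian
  Cayley graph, for $p>\pc$, there is almost surely exactly one
  infinite cluster.
\item[The subcritical criterion] \cite[Theorem~1.1]{dct}. On an
  infinite transitive graph with a root $0$, the parameter $\pc$ is
  the supremum of the $p$ for which some finite set $S\ni0$ satisfies
  \begin{equation}\label{eq:dct}
    p\sum_{x\in S,\ y\notin S,\ x\sim y}\Pp{0\lr x\ins S}<1.
  \end{equation}
\item[Planar duality] \cite[Sections~1.4 and~11.2]{grim}. Call
  \emph{contour} a circuit of the dual lattice of $\Z^2$ that
  surrounds the origin. There are at most $k3^k$ contours of
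  length~$k$. If $F\subset\Z^2$ is finite and contains the origin,
  then there is a contour each of whose edges crosses an edge joining
  $F$ to its complement.
\end{description}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $K=300$. The value does not matter, but it is essential that $K$
does not depend on the parameter $\eps$ below.

\begin{definition}
  A Cayley graph of an infinite abelian group $H$ satisfies
  $\HP(p,\eps)$ if there are an integer $m\ge1$ and a homomorphism
  $\phi:H\to\R^2$ such that, for every set $I\subset B(m)$ with
  $|I|\ge m$ and every unit vector $v$,
  \begin{equation}\label{eq:hp}
    \Pp{I\lr\{\scal\phi v\ge2\}\ins\{|\phi|\le K\}}\ge1-\eps.
  \end{equation}
\end{definition}

The first lemma says that the criterion holds near any supercritical
graph. The second says that it implies percolation at a slightly
larger parameter.

\begin{lemma}\label{lem:criterion}
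  Let $\cG$ be an abelian Cayley graph, $p\in(\pc(\cG),1)$ and
  $\eps>0$. There is $L$ such that $\HP(p,\eps)$ holds for every
  abelian Cayley graph $\cH$ with $\pc(\cH)<1$ whose rooted ball of
  radius $L$ is isomorphic to that of $\cG$.
\end{lemma}

\begin{lemma}\label{lem:peierls}
  Let $0<p<q<1$. There is $\eps>0$ such that every infinite abelian
  Cayley graph $\cH$ satisfying $\HP(p,\eps)$ has $\pc(\cH)\le q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The graphs $\cG_n$ are infinite, hence so is $\cG$. The lower bound
  is well known. If $p<\pc(\cG)$, then some finite set
  satisfies~\eqref{eq:dct} in $\cG$. This condition involves only a
  finite ball, so it also holds in $\cG_n$ for large $n$, and then
  $\pc(\cG_n)\ge p$. Thus $\liminf\pc(\cG_n)\ge\pc(\cG)$.

  For the upper bound we may assume that $\pc(\cG)<1$. Let
  $\pc(\cG)<p<q<1$ and take $\eps$ from Lemma~\ref{lem:peierls}. By
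  Lemma~\ref{lem:criterion}, $\cG_n$ satisfies $\HP(p,\eps)$ for large
  $n$, and then $\pc(\cG_n)\le q$. Thus
  $\limsup\pc(\cG_n)\le\pc(\cG)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:criterion}}
\label{sec:criterion}

In this section $\cG$, $p$ and $\eps$ are as in
Lemma~\ref{lem:criterion}, and $\eta\in(0,1/2)$ is chosen so that
$\eta+(2\eta)^{1/4}\le\eps$.

\subsection{Local uniqueness}

For $R<R'$ and $I\subset B(R)$, let $\cU(I,R,R')$ be the event that
the configuration restricted to $B(R')$ has exactly one cluster
meeting both $B(R)$ and $\partial B(R')$, and that this cluster
meets~$I$.

\begin{lemma}\label{lem:unique}
  There is $m\ge1$ with the following property. For every $R$ there is
  $R'>R$ such that, in $\cG$, we have $\Pp{\cU(I,R,R')}\ge1-\eta$ for
  all $I\subset B(R)$ with $|I|\ge m$.
\end{lemma}

\begin{proof}
  Let $\theta=\Pp{0\lr\infty}>0$. Choose $k$ with
  $(1-\theta)^k\le\eta/4$, then $\ell$ with
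  $\Pp{0\lr\partial B(\ell),\ 0\nlr\infty}\le\eta/(4k)$, and set
  $m=k|B(2\ell)|$. A set $I$ with $|I|\ge m$ contains $k$ vertices $x$
  at mutual distances greater than $2\ell$. The corresponding events
  $x\lr x+\partial B(\ell)$ are independent, and each has probability
  at least~$\theta$. Hence
  \[
    \Pp{I\nlr\infty}\le(1-\theta)^k+k\cdot\eta/(4k)\le\eta/2.
  \]
  By uniqueness, for $R'$ large, the following holds with probability
  at least $1-\eta/2$: no finite cluster meets both $B(R)$ and
  $\partial B(R')$, and all the vertices of the infinite cluster that
  lie in $B(R)$ are connected to each other in $B(R')$. If moreover
  $I\lr\infty$, then $\cU(I,R,R')$ occurs.
\end{proof}

Put $R_0=m$. For $i=0,1,2$, let $R_{i+1}$ be the radius $R'$
associated with $R=50R_i$, and take $L=R_3$. From now on we work in a
graph $\cH$ as in Lemma~\ref{lem:criterion}, with underlying
group~$H$. All that we retain from $\cG$ is that, for $i=0,1,2$,
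\begin{equation}\label{eq:unique}
  \Pp{\cU(I,50R_i,R_{i+1})}\ge1-\eta
  \qquad\text{if }I\subset B(50R_i)\text{ and }|I|\ge m.
\end{equation}
Let $A=B(m)$. Since $\cH$ is infinite, $|A|\ge m$.

\subsection{Projection to the plane}

The group $H$ has rank at least $2$. Indeed, in rank $1$ there are
infinitely many disjoint edge sets of bounded size separating $0$ from
infinity, which forces $\pc=1$. So there is a homomorphism $\pi$ from
$H$ onto $\Z^2$. Choose two generators $a,b$ that maximize
$|\det(\pi(a),\pi(b))|$. After composing $\pi$ with a linear map of
$\R^2$, we may assume that $\pi(a)=(1,0)$ and $\pi(b)=(0,1)$. By
maximality, every generator is then mapped into $[-1,1]^2$. In
particular, \emph{$\pi$ moves by at most $2$ along an edge}. For a
unit vector $u$, write $\pi_u=\scal\pi u$.

\begin{lemma}\label{lem:strip}
  For $i\in\{1,2\}$ and every unit vector $u$,
  \[
    \Pp{A\lr\{|\pi_u|\ge20R_i\}\ins B(R_{i+1})}\ge1-2\eta.
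  \]
\end{lemma}

\begin{proof}
  Exchanging $a$ and $b$ if necessary, assume that
  $|\pi_u(a)|\ge1/2$. The set $I=\{ja:40R_i\le j<40R_i+m\}$ has $m$
  elements and lies in both $B(50R_i)$ and $\{|\pi_u|\ge20R_i\}$. Now
  apply~\eqref{eq:unique} to $A$ and to~$I$.
\end{proof}

\subsection{A balanced rectangle}

Set $N=2R_2$. For a unit vector $u$ and integers $k,l\ge20R_1$,
consider the increasing event
\[
  \cX(u,k,l)=\bigl\{A\lr\{|\pi_u|\ge k\}\ins
  \{|\pi_u|\le2k,\ |\pi_{u^\perp}|\le2l\}\bigr\}.
\]
The factors $2$ only absorb the last step of a path.

\begin{lemma}\label{lem:rectangle}
  There are an integer $w\in[20R_1,N]$ and a unit vector $e$ such that
  \begin{enumerate}[(i)]
  \item $\Pp{\cX(u,w,N)}\ge1-\sqrt{2\eta}$ for every unit vector $u$;
  \item $\Pp{\cX(e,N,w+1)}\ge1-\sqrt{2\eta}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Property (i) holds for $w=20R_1$. To see this, stop the path given
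  by Lemma~\ref{lem:strip} for $i=1$ as soon as $|\pi_u|\ge w$, and
  note that $|\pi|\le N$ on $B(R_2)$. Let $w$ be the largest integer
  in $[20R_1,N]$ for which (i) holds. If $w=N$, then (ii) follows
  from (i), for any $e$.

  Otherwise, there is $u$ such that
  $\Pp{\cX(u,w+1,N)^c}>\sqrt{2\eta}$. By Lemma~\ref{lem:strip} for
  $i=2$, with probability at least $1-2\eta$, some open path from $A$
  leaves the set $\{|\pi_u|<w+1,\ |\pi_{u^\perp}|<N\}$, which
  contains~$A$. Stopping this path at its first exit shows that
  \[
    \Pp{\cX(u,w+1,N)\cup\cX(u^\perp,N,w+1)}\ge1-2\eta.
  \]
  Harris' inequality gives (ii) with $e=u^\perp$.
\end{proof}

\subsection{Verification of the criterion}

We rescale this rectangle to a square by setting
\[
  \phi=(\phi_1,\phi_2)=
  \left(\frac{10\,\pi_e}{N},\frac{10\,\pi_{e^\perp}}{w}\right).
\]
Since $N\ge w\ge20R_1$, we have $|\phi|\le1$ on $B(R_1)$. Fix a unit
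vector $v=(v_1,v_2)$. We first check that
\begin{equation}\label{eq:twosided}
  \Pp{A\lr\{|\scal\phi v|\ge2\}\ins\{|\phi|\le K\}}\ge1-\sqrt{2\eta}.
\end{equation}
\begin{itemize}
\item If $|v_2|\le1/5$, then $|v_1|\ge4/5$. A path realizing
  $\cX(e,N,w+1)$ satisfies $|\phi_1|\le20$ and $|\phi_2|\le30$
  throughout. It ends at a vertex where $|\phi_1|\ge10$, and so
  $|\scal\phi v|\ge8-6=2$ there.
\item If $|v_2|>1/5$, write $10(v_1e/N+v_2e^\perp/w)=\rho u$ with $u$
  a unit vector and $\rho>0$. Then $\scal\phi v=\rho\,\pi_u$ and
  $2\le\rho w\le10$. A path realizing $\cX(u,w,N)$ therefore ends in
  $\{|\scal\phi v|\ge2\}$. Along this path, $|\scal\phi v|\le20$ and
  $|\pi|\le3N$. This gives $|\phi_1|\le30$, and then
  $|\phi_2|\le(20+30)/|v_2|\le250$.
\end{itemize}
In both cases the path stays in $\{|\phi|\le K\}$, so
\eqref{eq:twosided} follows from Lemma~\ref{lem:rectangle}.

The automorphism $x\mapsto-x$ preserves $A$ and $\{|\phi|\le K\}$, and
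exchanges $\{\scal\phi v\ge2\}$ with $\{\scal\phi v\le-2\}$. By
Harris' inequality,
\begin{equation}\label{eq:onesided}
  \Pp{A\lr\{\scal\phi v\ge2\}\ins\{|\phi|\le K\}}\ge1-(2\eta)^{1/4}.
\end{equation}
Finally, let $I\subset B(m)$ with $|I|\ge m$. A path realizing the
event in~\eqref{eq:onesided} starts in $A$ and ends outside $B(R_1)$.
On the event $\cU(I,50R_0,R_1)$, its first vertex is therefore
connected to $I$ in $B(R_1)$, which is a subset of $\{|\phi|\le K\}$.
By~\eqref{eq:unique}, the probability in~\eqref{eq:hp} is at least
$1-(2\eta)^{1/4}-\eta\ge1-\eps$. This proves
Lemma~\ref{lem:criterion}.\qed

\section{Proof of Lemma~\ref{lem:peierls}}
\label{sec:peierls}

In this section we fix $0<p<q<1$, and define $s$, $r$, $M$ and $\eps$
by
\[
  1-q=(1-p)^{1+s},\qquad r=K^2,\qquad M=(16r+1)^2,\qquad
  \eps^{s/M}=\tfrac1{20}.
\]
Let $\cH$ be an infinite abelian Cayley graph satisfying
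$\HP(p,\eps)$, and let $m$ and $\phi$ be given by the criterion.

\subsection{A sprinkling inequality}

The next lemma holds on any graph. It says that a $q$-cluster which
avoids $T$ is unlikely to be a set that $p$-percolation would easily
connect to~$T$.

\begin{lemma}\label{lem:sprinkling}
  Let $A$ and $T$ be sets of vertices, with $A$ finite. Then
  \[
    \sum_S\Pp[q]{C(A)=S}\;\Pp{S\nlr T}^{-s}\le1,
  \]
  where the sum is over all finite sets $S$ disjoint from $T$.
\end{lemma}

\begin{proof}
  For such a set $S$, let $\Psi_S$ be the number of edges from $S$ to
  a vertex that is connected to $T$ in the complement of $S$. This
  number depends only on the edges with no endpoint in $S$, and
  $S\nlr T$ if and only if the $\Psi_S$ edges are all closed. Hence
  \begin{equation}\label{eq:gm}
    \Pp{S\nlr T}=\Ep{(1-p)^{\Psi_S}}.
  \end{equation}

  Let $\omega$ have law $\mathbf P_{\!p}$, and let $\xi$ be an
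  independent percolation in which each edge is closed with
  probability $(1-p)^s$. Then $\omega\cup\xi$ has law
  $\mathbf P_{\!q}$. Let $D$ be the set of vertices connected to $T$
  in $\omega$, and $C$ the set of vertices connected to $A$ in
  $\omega\cup\xi$. Let $\mathcal E$ be the event that $C$ is finite
  and disjoint from $T$. On this event $C$ and $D$ are disjoint, and
  we let $\Psi$ be the number of edges between them. We evaluate
  \[
    Z=\mathbf E\left[(1-p)^{-s\Psi}\,\mathbf 1_{\mathcal E}\right]
  \]
  in two ways.

  First, condition on $\omega$, which determines $D$, and on the
  $\xi$-states of the edges with no endpoint in $D$. This determines
  the set $C'$ of vertices connected to $A$ by $\omega\cup\xi$ in the
  complement of $D$. The event $\mathcal E$ occurs exactly when
  $A\cap D=\emptyset$, the set $C'$ is finite, and all edges between
  $C'$ and $D$ are $\xi$-closed; in that case $C=C'$. If there are $j$
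  such edges, the last condition has conditional probability
  $(1-p)^{sj}$, which cancels the weight. Hence $Z\le1$.

  Second, decompose according to the value $S$ of $C$. The event
  $C=S$ depends only on the edges with an endpoint in $S$, and on this
  event $\Psi=\Psi_S(\omega)$. By independence,
  \[
    Z=\sum_S\Pp[q]{C(A)=S}\;\Ep{(1-p)^{-s\Psi_S}}.
  \]
  By~\eqref{eq:gm} and Jensen's inequality for the convex function
  $t\mapsto t^{-s}$, the last expectation is at least
  $\Pp{S\nlr T}^{-s}$.
\end{proof}

\subsection{Contours and targets}

We identify a contour $\gamma$ with the set of midpoints of its edges.
This is a subset of $\frac12\Z^2$, and $|\gamma|$ is the length of the
contour. The \emph{target} of $\gamma$ is the set of vertices
\[
  T(\gamma)=\bigcup_{z\in\gamma}\{|\phi-z|\le r\}.
\]

Let $S$ be a finite set of vertices containing $0$, and let $d_S(z)$
be the distance from $z\in\R^2$ to $\phi(S)$. Planar duality, applied
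to $F=\{z\in\Z^2:d_S(z)\le r+\frac12\}$, provides a contour. Fix one
and call it $\gamma(S)$. Each of its points is at distance $\frac12$
from a point of $F$ and from a point of $\Z^2\setminus F$, so
\begin{equation}\label{eq:contour}
  r<d_S(z)\le r+1\qquad\text{for all }z\in\gamma(S).
\end{equation}

\begin{lemma}\label{lem:target}
  Let $S$ be a finite connected set of vertices containing $B(m)$, and
  let $\gamma=\gamma(S)$. Then $S$ is disjoint from $T(\gamma)$, and
  \[
    \Pp{S\nlr T(\gamma)}\le\eps^{|\gamma|/M}.
  \]
\end{lemma}

\begin{proof}
  Disjointness is the first inequality in~\eqref{eq:contour}. Fix
  $z\in\gamma$ and choose $x\in S$ such that $z-\phi(x)=tv$, where $v$
  is a unit vector and $r<t\le r+1$. Since $S$ is connected and
  $|S|\ge m$, the set $I=(S-x)\cap B(m)$ has at least $m$ elements.
  Translate~\eqref{eq:hp} by~$x$. With probability at least $1-\eps$,
  the set $S$ is connected in $\{|\phi-\phi(x)|\le K\}$ to a vertex
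  $y$ with $\scal{\phi(y)-\phi(x)}{v}\ge2$. Such a vertex satisfies
  \[
    |\phi(y)-z|^2\le K^2-4t+t^2\le(t-1)^2\le r^2,
  \]
  because $K^2=r<t$. As $r+1+K\le2r$, we have shown that
  \begin{equation}\label{eq:local}
    \Pp{S\lr\{|\phi-z|\le r\}\ins\{|\phi-z|\le2r\}}\ge1-\eps.
  \end{equation}
  At most $M$ points of $\frac12\Z^2$ lie within distance $4r$ of a
  given one. So $\gamma$ contains at least $|\gamma|/M$ points at
  mutual distances greater than $4r$. For these points the events
  in~\eqref{eq:local} are independent, and each of them implies
  $S\lr T(\gamma)$.
\end{proof}

\subsection{Summing over contours}

Let $A=B(m)$, and note that $C(A)$ is always a connected subset of
$\cH$ containing $A$. Fix a contour $\gamma$. Apply
Lemma~\ref{lem:sprinkling} with $T=T(\gamma)$, keeping only the
connected sets $S\supset A$ with $\gamma(S)=\gamma$. By
Lemma~\ref{lem:target},
\[
  \Pp[q]{C(A)\text{ is finite and }\gamma(C(A))=\gamma}
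  \le\eps^{s|\gamma|/M}=20^{-|\gamma|}.
\]
Summing over all contours gives
\[
  \Pp[q]{C(A)\text{ is finite}}\le\sum_{k\ge1}k\,3^k\,20^{-k}<1.
\]
Thus, with positive $\mathbf P_{\!q}$-probability, some vertex of the
finite set $A$ lies in an infinite cluster. Hence $\pc(\cH)\le q$,
which proves Lemma~\ref{lem:peierls}.\qed

\end{document}
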